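\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\BCC}{\mathrm{BCC}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks[2]
\title[Lattice cells and the first Neumann eigenvalue]{Lattice Voronoi Cells Attain the Szeg\H{o}--Weinberger Bound up to the Sharp Order $1/n$}
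\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35P15; Secondary 11H06, 52C22}
\keywords{Neumann eigenvalue, lattice Voronoi cell, random lattice, tiling, body-centered cubic lattice}
\begin{document}
\begin{abstract}
In $\R^n$, the best first positive Neumann eigenvalue of a unit-volume lattice Voronoi cell is shown to fall below that of the ball by an amount of exact order $1/n$. No tiling by cells of unit volume improves this order. In $\R^3$, a nonconvex lattice tile is shown to have a larger eigenvalue than every lattice Voronoi cell of the same volume.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
We study the largest first Neumann eigenvalue of a space-filling cell in every dimension, with and without the Voronoi hypothesis, by facet contraction, Poisson approximation and an explicit flux.

The Voronoi cell of a full-rank lattice $\Lambda\subset\R^n$ and the first positive Neumann eigenvalue of a bounded connected Lipschitz domain $\Omega$ are
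\[
 V_\Lambda=\{x:|x|\le|x-v|\ \text{for all }v\in\Lambda\},\qquad
 \mu_1(\Omega)=\inf_{\substack{0\ne u\in H^1(\Omega)\\ \int_\Omega u=0}}
 \frac{\int_\Omega|\nabla u|^2}{\int_\Omega u^2}.
\]
By a \emph{tiling} we mean a family of disjoint such domains $\Omega_i$, of volume one and uniformly bounded diameter, covering almost all of $\R^n$. It need not be periodic, and its cells need not be convex or congruent. Put
\[
 M_n=\sup_{\covol\Lambda=1}\mu_1(V_\Lambda),\qquad
 N_n=\sup_{\text{tilings}}\ \inf_i\mu_1(\Omega_i).
\]
If $B\subset\R^n$ is the centered ball of volume one, then $M_n\le N_n\le\mu_1(B)$ by the inequality of Szeg\H{o} and Weinberger \cite{Szego,Weinberger}. Deng and Luo \cite{DengLuo} proved that $M_3=\mu_1(V_\BCC)=10.8374\ldots$, where $\BCC$ is the body-centered cubic lattice of covolume one. Our first theorem treats all dimensions and all tilings.

\begin{theorem}\label{thm:main}
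There are absolute constants $c,C>0$ such that, for every $n\ge2$,
\begin{equation}\label{eq:main}
 \mu_1(B)-\frac Cn\le M_n\le N_n\le\mu_1(B)-\frac cn.
\end{equation}
A Haar-random lattice of covolume one satisfies $\mu_1(V_\Lambda)\ge\mu_1(B)-C/n$ with probability at least $1-Ce^{-cn}$. Both $M_n$ and $N_n$ equal
\begin{equation}\label{eq:asymptotic}
 2\pi e\left(1-\frac{\log n}{n}\right)+O\!\left(\frac1n\right).
\end{equation}
\end{theorem}

The second theorem shows that the bound of \cite{DengLuo} is exceeded once curved faces are allowed.

\begin{theorem}\label{thm:three}
There is a Lipschitz fundamental domain $\Omega$ of $\BCC$ with
\[
 \mu_1(\Omega)>\mu_1(V_\BCC).
\]
It can be chosen with full cubic symmetry and arbitrarily close to $V_\BCC$. In particular, $M_3<N_3$.
\end{theorem}

\begin{remark}[The lattices $A_n^*$]
Up to similarity, the optimal lattices for $n=2,3$ are $A_2^*$ and $A_3^*$ \cite{LuoXie,DengLuo}. This pattern does not persist. At covolume one, linear trials give
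\begin{equation}\label{eq:moment}
 \mu_1(V_\Lambda)\le\left(\frac1n\int_{V_\Lambda}|x|^2\right)^{-1}.
\end{equation}
For $A_n^*$ the right side tends to $12$ \cite[Chapter~21]{ConwaySloane}, whereas $M_n\to2\pi e=17.07\ldots$.
\end{remark}

\begin{remark}[What is not proved]
Theorem~\ref{thm:main} gives the order of the deficit. It does not give the coefficient of $1/n$ or the maximizer in a fixed dimension, so it does not contain the exact result of \cite{DengLuo}. The tiles of Theorem~\ref{thm:three} are nonconvex, and we do not decide whether $V_\BCC$ is optimal among convex lattice tiles.
\end{remark}

The closest high-dimensional results concern other functionals. Novaga and Song \cite{NovagaSong} proved that the least surface area of a convex lattice tile is $\sqrt2+O(n^{-1/2})$ times that of the ball of equal volume. For $n=3$ the minimizer is $V_\BCC$ \cite{HalesSong,CesaroniNovaga}. Ordentlich \cite{Ordentlich} showed that the mean second moment of a random lattice cell is $1+O(1/n)$ times that of the ball. As in \eqref{eq:moment}, moments directly bound $\mu_1$ from above; the main work here is the bound from below. The deformation in Theorem~\ref{thm:three} is modeled on Kelvin's bending of the hexagonal faces \cite{Kelvin}.

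Section~\ref{sec:upper} proves the upper bound for tilings. Section~\ref{sec:poisson} reduces averages over a random cell to Poisson expectations, and Section~\ref{sec:spectrum} deduces the lower bound. Section~\ref{sec:bcc} proves Theorem~\ref{thm:three}. The Poisson moments of the flux are evaluated in the Appendix.

\section{Facet contraction and geometric bounds}\label{sec:upper}
A polyhedron with exponentially many facets stays at a fixed distance from the ball in measure. Weinberger's trials turn this distance into a spectral deficit.

Throughout, $c,C$ are positive absolute constants that may change from line to line. Let $\omega_n$ be the volume of the unit ball, and let $\sigma$ be the uniform probability measure on $\Sph$. Set
\[
 R=\omega_n^{-1/n},\qquad \tau(x)=(|x|/R)^n,\qquad \kappa=(n+1)/R^2.
\]
Then $B$ has radius $R$, and $\mathrm dx=\mathrm d\tau\dd\sigma(\xi)$ for $\xi=x/|x|$. We use
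\[
 cn\le R^2\le Cn,\qquad \omega_{n-1}/\omega_n\le\min\{n/2,\,C\sqrt n\}.
\]
For a convex polyhedron $P$ with $0$ in its interior and outer normal $\nu$, put
\[
 \rho(\xi)=\sup\{\tau(r\xi):r>0,\ r\xi\in P\}.
\]
Under radial projection, the cone measure on $\partial P$ is
\begin{equation}\label{eq:cone}
 \mathrm dm=\frac{x\cdot\nu}{n}\dd S=\rho\dd\sigma.
\end{equation}
The use of facet counts below follows the covering bounds of Bambah--Davenport and Erd\H{o}s--Rogers \cite{BambahDavenport,ErdosRogers}.

\begin{lemma}\label{lem:facets}
There is an absolute $\delta_0\in(0,1)$ such that, if $n\ge2$ and $P$ has at most $2\cdot5^n$ facets, then $|(P\cap2B)\triangle B|\ge\delta_0$.
\end{lemma}

\begin{proof}
Take $\eta=1/200$, $\varepsilon=\eta^2/4$ and $\delta_0=\varepsilon/(4e)$. We may assume
\[
 \delta:=|(P\cap2B)\triangle B|=\int|\min(\rho,2^n)-1|\dd\sigma\le\varepsilon/4.
\]
By Markov's inequality, $U_0=\{x\in\partial P:|\tau(x)-1|\le\varepsilon\}$ satisfies $m(U_0)\ge\frac34(1-\varepsilon)\ge\frac12$. On each facet $F$, let $x_F$ be the point nearest to $0$, and remove from $U_0$ the points of $F$ within $\eta R$ of $x_F$. By \eqref{eq:cone}, the removed measure is at most
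\[
 2\cdot5^n\,\frac{2R}{n}\,\omega_{n-1}(\eta R)^{n-1}\le10(5\eta)^{n-1}\le\frac14.
\]
The remaining set $U$ therefore has $m(U)\ge1/4$.

The contraction $Tx=x-(x-x_F)/n$ maps $F$ into itself, so
\[
 m(TU)=(1-1/n)^{n-1}m(U)\ge1/(4e).
\]
Since $x_F\cdot(x-x_F)\ge0$ on $F$, every $x\in U$ satisfies
\[
 |Tx|^2\le|x|^2-\frac{|x-x_F|^2}{n}
 \le R^2\left(1+\frac{2\varepsilon-\eta^2}{n}\right),
 \qquad \tau(Tx)\le e^{-\varepsilon}.
\]
Hence $\delta\ge\int_{TU}(1/\tau-1)\dd m\ge\delta_0$.
\end{proof}

\begin{proposition}\label{prop:upper}
For every $n\ge2$, $N_n\le\mu_1(B)-c/n$.
\end{proposition}

\begin{proof}
Let $\gamma$ be the radial profile of the first Neumann modes of $B$, with $\gamma(R)=1$, extended by $1$ for $r\ge R$. Put $q=\gamma'^2+(n-1)\gamma^2/r^2$. Weinberger \cite{Weinberger} showed that $\gamma$ is nondecreasing, that $q$ is nonincreasing, and that each $\Omega_i$ has a center $x_i$ for which
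\begin{equation}\label{eq:weinberger}
 \mu_1(\Omega_i)\le\frac{\int_{\Omega_i}q(|x-x_i|)}{\int_B\gamma^2},
 \qquad \mu_1(B)=\frac{\int_Bq}{\int_B\gamma^2}.
\end{equation}

Write $B_i=x_i+B$, and suppose that $|\Omega_i\setminus B_i|\le\delta_0/3$ for all $i$. The sets $\Omega_i\cap B_i$ are disjoint and have volume greater than $1/2$. Thus the centers are distinct, and at most $2\cdot5^n$ of them lie within $4R$ of a given one. Let $K_i$ be the Voronoi cell of $x_i$ in $\{x_j\}$, intersected with $x_i+2B$. Only centers within $4R$ of $x_i$ affect $K_i$, so Lemma~\ref{lem:facets} gives
\[
 \delta_0\le|K_i\triangle B_i|=|K_i|+1-2|K_i\cap B_i|.
\]
Average this over the centers in a ball whose radius tends to infinity. The centers have density one, and the $K_i$ have disjoint interiors. The set $\bigcup_i(K_i\cap B_i)=\bigcup_iB_i$ has lower density at least $1-\delta_0/3$. We obtain $\delta_0\le2\delta_0/3$, which is false.

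Some cell, translated so that $x_i=0$, therefore has volume at least $\delta_0/6$ in $\{\tau\ge1+\delta_0/6\}$. Since $q\ge q(R)$ on $B$ and $\int_B\gamma^2\le1$, \eqref{eq:weinberger} yields
\[
 \mu_1(B)-\mu_1(\Omega_i)\ge\int_{\Omega_i\setminus B}(q(R)-q)
 =\frac{n-1}{R^2}\int_{\Omega_i\setminus B}(1-\tau^{-2/n})\ge\frac cn.\qedhere
\]
\end{proof}

\section{Poisson reduction for random cells}\label{sec:poisson}
Well-separated directions of a random cell are almost independent. Averages over directions are therefore close to their Poisson means.

In Sections~\ref{sec:poisson}--\ref{sec:spectrum} and the Appendix, $n$ is large. Let $\Lambda$ be a Haar-random lattice of covolume one, let $\Lambda'=\Lambda\setminus\{0\}$, and let $\Pi$ be a Poisson process of intensity one in $\R^n$. An event holds \emph{typically} if its probability is at least $1-e^{-cn}$ for all large $n$.

For Borel sets $S$ of finite volume, the theorems of Siegel \cite{Siegel} and Rogers \cite{Rogers} give
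\begin{equation}\label{eq:rogers}
 \E\,\#(\Lambda'\cap S)=|S|,\qquad
 \E\,\bigl(\#(\Lambda'\cap S)\bigr)^4\le C(1+|S|)^4.
\end{equation}
Klartag \cite{Klartag} proved that, for an absolute $c_0\in(0,1]$,
\begin{equation}\label{eq:klartag}
 S\cap(-S)=\varnothing,\quad|S|\le c_0n
 \quad\Longrightarrow\quad
 d_{\rm TV}(\Lambda\cap S,\Pi\cap S)\le Ce^{-cn},
\end{equation}
where $d_{\rm TV}$ is the total variation distance between the laws. Fix
\[
 \ell=n^{-2},\qquad L=c_0n/8,\qquad r_-=R\ell^{1/n},\qquad r_+=RL^{1/n}.
\]
For $\xi\in\Sph$, let $S_\xi$ be the closed $r_+$-neighborhood of the segment $[r_-\xi,r_+\xi]$. Then
\[
 r_+-r_-\le\frac{C\log n}{\sqrt n},\qquad
 |S_\xi|=L\left(1+\frac{\omega_{n-1}}{\omega_n}\,\frac{r_+-r_-}{r_+}\right)\le2L.
\]
Call a measurable function $\Phi(\xi,X)$ of a direction and a point set \emph{local} if it depends on $X$ only through $X\cap S_\xi$ and, for some $a$ independent of $n$,
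\[
 |\Phi(\xi,X)|\le n^a\bigl(1+\#(X\cap S_\xi)\bigr)^2.
\]

\begin{lemma}[Averaging]\label{lem:average}
If $\Phi$ is local and $n\ge n_0(a)$, then with probability at least $1-e^{-cn}$,
\[
 \left|\int\Phi(\xi,\Lambda')\dd\sigma-\int\E\Phi(\xi,\Pi)\dd\sigma\right|\le e^{-cn}.
\]
\end{lemma}

\begin{proof}
It suffices to treat $a=0$. Suppose $|\xi\cdot\xi'|\le1/2$. The four sets $\pm S_\xi,\pm S_{\xi'}$ lie in balls of radius $(1+o(1))R$ whose centers are at least $R$ apart. Each pairwise intersection thus lies in a ball of radius $0.9R$, and the union $D$ of these intersections has $|D|\le6(0.9)^n$. Each of $\Lambda'$ and $\Pi$ meets $D$ with probability at most $|D|$. Apply \eqref{eq:klartag} to $(S_\xi\cup S_{\xi'})\setminus D$. It follows that the pair $(\Lambda'\cap S_\xi,\Lambda'\cap S_{\xi'})$ is within $Ce^{-cn}$, in total variation, of a pair of independent Poisson processes.

In particular, $\#(X\cap S_\xi)>n$ has probability at most $Ce^{-cn}$ for both $X=\Lambda'$ and $X=\Pi$. By \eqref{eq:rogers} and Cauchy--Schwarz, setting $\Phi=0$ on this event changes it by at most $Ce^{-cn}$ in mean. We may therefore assume $|\Phi|\le(1+n)^2$. The pairs with $|\xi\cdot\xi'|>1/2$ have measure at most $2e^{-n/8}$. Expanding the square gives
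\[
 \E\left(\int\bigl(\Phi(\xi,\Lambda')-\E\Phi(\xi,\Pi)\bigr)\dd\sigma\right)^2\le Cn^4e^{-cn},
\]
and Markov's inequality finishes the proof.
\end{proof}

The lemma applies simultaneously to polynomially many functions. Suppose $\Phi$ is an $n\times n$ matrix with local entries and $\Phi(U\xi,UX)=U\Phi(\xi,X)U^T$ for all $U\in O(n)$. Its averaged Poisson mean is then scalar, so typically
\begin{equation}\label{eq:isotropy}
 \left\lVert\int\Phi(\xi,\Lambda')\dd\sigma-\frac{\E\tr\Phi(\xi_0,\Pi)}{n}\,I\right\rVert_{\rm op}\le e^{-cn},
\end{equation}
where $\xi_0$ is any fixed direction.

Write $V=V_\Lambda$, let $\rho$ be its radial function as in Section~\ref{sec:upper}, and set
\[
 \widetilde\rho=\rho\1_{\rho<L},\qquad \Sigma=\int_Vxx^T.
\]
Let $H_k$ be the projection onto spherical harmonics of degree at most $k$.

\begin{proposition}\label{prop:cell}
For each fixed $k$, typically
\begin{gather}
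 \tfrac13B\subset V\subset3B,\qquad \int(\rho-\widetilde\rho)\dd\sigma\le e^{-cn},\label{eq:radii}\\
 \norm{\widetilde\rho}_{L^2(\sigma)}^2\le3,\qquad
 \norm{H_k(\widetilde\rho-1)}_{L^2(\sigma)}\le1/n,\label{eq:harmonics}\\
 \norm{\kappa\Sigma-I}_{\rm op}\le C/n.\label{eq:covariance}
\end{gather}
The constants $c,C$ do not depend on $k$.
\end{proposition}

\begin{proof}
The point $r\xi$ lies in the Voronoi cell of $0$ in $X\cup\{0\}$ exactly when $X$ avoids the open ball of center $r\xi$ and radius $r$. These balls increase with $r$. Hence $\widetilde\rho(\xi)$ and $\min(\rho(\xi),L)$ are local, and for $X=\Pi$ the variable $\rho(\xi)$ is exponential with mean one.

Apply Lemma~\ref{lem:average} to $\widetilde\rho$, $\widetilde\rho^{\,2}$ and $\widetilde\rho Y$. Here $Y$ runs through an orthonormal basis of the range of $H_k$, which has dimension $d\le(n+1)^k$, and $|Y|\le\sqrt d$. Since $\int\rho\dd\sigma=|V|=1$, this proves \eqref{eq:harmonics} and the integral bound in \eqref{eq:radii}.

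By \eqref{eq:rogers}, $\Lambda'$ meets $\frac23B$ with probability at most $(2/3)^n$. This gives the inner inclusion. For the outer one we use the halving argument of \cite{GMR}. Since $|V\cap\{|x|\le r_+\}|>1/2$, the image of $\{|x|\le r_+\}$ in $\R^n/\Lambda$ meets each of its translates. Every point is therefore within $2r_+\le3R$ of $\Lambda$.

Finally,
\[
 \Sigma=\frac{nR^2}{n+2}\int\rho^{1+2/n}\xi\xi^T\dd\sigma.
\]
By \eqref{eq:radii}, replacing $\rho$ with $\widetilde\rho$ causes an exponentially small error. Then \eqref{eq:isotropy} gives $\kappa\Sigma=\frac{n+1}{n+2}\Gamma(2+\frac2n)I+O(e^{-cn})$, which implies \eqref{eq:covariance}.
\end{proof}

\section{The spectrum of a random cell}\label{sec:spectrum}
Comparison with the sphere separates the linear functions from the rest of the spectrum. An explicit flux then bounds their residual by $Cn^{-1/2}$, and only the square of the residual enters the eigenvalue.

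For a function on $\R^n$, write $\av f=\int f(R\xi)\dd\sigma$.

\begin{lemma}\label{lem:sphere}
Assume \eqref{eq:radii}, \eqref{eq:harmonics} and $n\ge n_0(k)$. Every Lipschitz $f$ on $\R^n$ satisfies
\begin{equation}\label{eq:transfer}
 \left|\int_Vf-\av f\right|\le\frac{C}{\sqrt k}\Lip f.
\end{equation}
Every Lipschitz $g$ on $V$ with $\norm g_2=1$ satisfies
\begin{equation}\label{eq:tails}
 \norm{(|g|-M)_+}_2\le\frac{C\norm{\nabla g}_2}{\sqrt{\log M}}\qquad(M\ge2).
\end{equation}
\end{lemma}

\begin{proof}
Normalize $\Lip f\le1$ and $\av f=0$, and put $f_0(\xi)=f(R\xi)$. Then $|f_0|\le2R$, and \eqref{eq:radii} gives
\[
 \left|\int_Vf-\int f_0\widetilde\rho\dd\sigma\right|
 \le\int_V\bigl||x|-R\bigr|+2Re^{-cn}
 \le r_+-r_-+CR(\ell+e^{-cn})=o(1).
\]
The Laplace eigenvalues of $\Sph$ are $j(j+n-2)$, so $\norm{f_0}_2\le C$ and $\norm{f_0-H_kf_0}_2\le R/\sqrt{kn}$. By \eqref{eq:harmonics}, $|\int f_0\widetilde\rho\dd\sigma|\le C/n+C/\sqrt k$. This proves \eqref{eq:transfer}.

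L\'evy's inequality gives $\sigma(|f_0|>s)\le2e^{-cs^2}$. For $1\le s\le4R$, it follows that
\begin{align*}
 \bigl|\{x\in V:|f_0(x/|x|)|>s\}\bigr|
 &\le\norm{\widetilde\rho}_2\,\sigma(|f_0|>s)^{1/2}+e^{-cn}\le Ce^{-cs^2},\\
 \bigl|\{x\in V:\bigl||x|-R\bigr|>s\}\bigr|&\le e^{-ns/R}+e^{-cn}\le Ce^{-cs^2}.
\end{align*}
Since $|f|\le4R$ on $V$, we get $|V\cap\{|f|>s\}|\le Ce^{-cs^2}$ for all $s>0$. Applied to distance functions, this shows that
\[
 |\{x\in V:\dist(x,U)\ge s\}|\le Ce^{-cs^2}\qquad(U\subset V,\ |U|\ge1/2).
\]
On a convex body of volume one, this concentration bound implies, by E.~Milman's theorem \cite[Theorem~1.1]{Milman}, that every set of volume $t\le1/2$ has relative boundary measure at least $ct\sqrt{\log(1/t)}$. The constant is independent of the dimension.

The function $g_M=(|g|-M)_+$ is positive on a set of volume at most $M^{-2}$. The coarea formula for $g_M^2$ gives
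\[
 c\sqrt{\log M}\int_Vg_M^2\le\int_V|\nabla(g_M^2)|\le2\norm{g_M}_2\norm{\nabla g}_2.\qedhere
\]
\end{proof}

Let $P_t$ be the Neumann heat semigroup of $V$. Because $V$ is convex, it obeys the Bakry--\'Emery bounds
\begin{equation}\label{eq:heat}
 |\nabla P_tf|^2\le P_t|\nabla f|^2,\qquad \Lip P_tf\le t^{-1/2}\norm f_\infty;
\end{equation}
see \cite{AGS} for a setting that includes polytopes. Their use for passing to Lipschitz functions follows \cite{MilmanConvexity}.

\begin{proposition}[Separation]\label{prop:gap}
Typically, every $g\in H^1(V)$ with $\int_Vg=0$ and $\int_Vxg=0$ satisfies
\[
 \int_V|\nabla g|^2\ge\frac32\kappa\int_Vg^2.
\]
\end{proposition}

\begin{proof}
Assume the conclusions of Proposition~\ref{prop:cell}, with $k$ to be chosen. By density, it suffices to exclude a Lipschitz $g$ with the stated orthogonality, $\norm g_2=1$ and $\norm{\nabla g}_2^2\le\frac32\kappa\le C$.

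Fix $\varepsilon\in(0,1)$. Let $g_0$ be the truncation of $g$ to $[-M,M]$, and set
\[
 f=P_{2t}g_0,\qquad G=P_t|\nabla P_tg_0|^2.
\]
We have $\norm{f-g_0}_2\le\sqrt{2t}\,\norm{\nabla g}_2$. By \eqref{eq:tails}, we can choose $M$ and $t$, depending only on $\varepsilon$, so that $\norm{f-g}_2\le\varepsilon$. By \eqref{eq:heat},
\[
 |f|\le M,\qquad \Lip f+\Lip G\le C_\varepsilon,\qquad
 |\nabla f|^2\le G,\qquad \int_VG\le\frac32\kappa.
\]
Extend $f$ and $G$ to $\R^n$ by composing with the nearest-point projection onto $V$. The projection is $1$-Lipschitz and $G$ is continuous, so the local Lipschitz constant of $f$ is at most $\sqrt G$ at every point.

Apply \eqref{eq:transfer} to $G$, $f$ and $f^2$:
\[
 \av G\le\frac32\kappa+\frac{C_\varepsilon}{\sqrt k},\qquad
 |\av f|\le\varepsilon+\frac{C_\varepsilon}{\sqrt k},\qquad
 \av{f^2}\ge1-2\varepsilon-\frac{C_\varepsilon}{\sqrt k}.
\]
For a unit vector $\theta$, the second moment of $x\cdot\theta$ is at most $C$ on the sphere of radius $R$, and also on $V$ by \eqref{eq:covariance}. Thus $|\int_V(x\cdot\theta)f|\le C\varepsilon$. Truncating $x\cdot\theta$ to $[-M/\varepsilon,M/\varepsilon]$ changes either average of $(x\cdot\theta)f$ by at most $C\varepsilon$. The truncated product is $C_\varepsilon$-Lipschitz, so \eqref{eq:transfer} gives
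\[
 |\av{xf}|\le C\varepsilon+C_\varepsilon/\sqrt k.
\]
On the sphere of radius $R$, the eigenvalue following those of the constant and linear functions is $2n/R^2$. Therefore
\[
 \av G\ge\frac{2n}{R^2}\left(\av{f^2}-\av f^2-\frac n{R^2}|\av{xf}|^2\right),
\]
and consequently
\[
 \frac32\ge\frac{2n}{n+1}-C\varepsilon-\frac{C_\varepsilon}{\sqrt k}.
\]
This is impossible if we first take $\varepsilon$ small, then $k$ large, and then $n$ large.
\end{proof}

We next construct a matrix field $A$ with $\dv A\approx-\kappa x$ in $V$ and $A\nu\approx0$ on $\partial V$. Up to a factor, it is an approximate Stein kernel in the sense of \cite{LNP}. For $x\in V$ and $v\in\Lambda'$, put
\[
 t_v=\tau(x-v)\ge\tau(x),\qquad w_v=\frac{x-v}{|x-v|},\qquad
 \psi(s)=\left(\frac1s-\frac1L\right)_+,
\]
and define
\begin{equation}\label{eq:flux}
 Q=(\tau(x)-\ell)_+\sum_{v\in\Lambda'}\psi(t_v)w_vw_v^T,\qquad
 A=I-\frac{xx^T}{R^2}-Q.
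\end{equation}
These fields are symmetric and Lipschitz on $V$. The field $Q$ vanishes unless $\ell<\tau(x)<L$, and
\begin{equation}\label{eq:divergence}
 \dv A=-\kappa x-\dv Q.
\end{equation}

\begin{lemma}[Flux moments]\label{lem:flux}
Typically, every unit vector $\theta$ satisfies
\[
 \int_V|Q\theta|^2+\int_V(\theta\cdot\dv Q)^2\le\frac Cn,\qquad
 \int_{\partial V}(\theta\cdot A\nu)^2\le\frac C{n^{3/2}}.
\]
\end{lemma}

The proof is in the Appendix. The last step combines the gap with the residual, as in Temple's inequality and \cite[Lemma~3.2]{DengLuo}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume the conclusions of Propositions~\ref{prop:cell} and \ref{prop:gap} and of Lemma~\ref{lem:flux}. For $g\in H^1(V)$, \eqref{eq:radii} and the divergence theorem give
\[
 \frac R3\int_{\partial V}g^2\le\int_V(ng^2+2g\,x\cdot\nabla g),
 \qquad\text{so}\qquad
 \int_{\partial V}g^2\le C\sqrt n\,\norm g_{H^1}^2.
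\]
By \eqref{eq:divergence}, for $|\theta|=1$,
\[
 \theta\cdot\int_V(\nabla g-\kappa xg)
 =\int_V\left(\frac{(x\cdot\theta)x}{R^2}+Q\theta\right)\cdot\nabla g
 +\int_Vg\,\theta\cdot\dv Q+\int_{\partial V}g\,\theta\cdot A\nu.
\]
Moreover, $\int_V(x\cdot\theta)^2|x|^2/R^4\le9\theta^T\Sigma\theta/R^2\le C/n$. Lemma~\ref{lem:flux} and Cauchy--Schwarz now yield
\begin{equation}\label{eq:residual}
 \left|\int_V(\nabla g-\kappa xg)\right|\le\frac C{\sqrt n}\norm g_{H^1}.
\end{equation}

Let $u\in H^1(V)$ have mean zero. Since $V=-V$, we can write $u=a\cdot x+g$ with $\int_Vg=0$ and $\int_Vxg=0$. By \eqref{eq:covariance}, \eqref{eq:residual} and Proposition~\ref{prop:gap},
\begin{align*}
 \int_V(|\nabla u|^2-\kappa u^2)
 &=a^T(I-\kappa\Sigma)a+2a\cdot\int_V(\nabla g-\kappa xg)
   +\int_V(|\nabla g|^2-\kappa g^2)\\
 &\ge-\frac Cn|a|^2-\frac C{\sqrt n}|a|\norm g_{H^1}+c\norm g_{H^1}^2
 \ge-\frac Cn|a|^2.
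\end{align*}
Also $|a|^2\le Ca^T\Sigma a\le C\norm u_2^2$. Hence, typically, $\mu_1(V)\ge\kappa-C/n$.

A linear trial gives $\mu_1(B)\le(n+2)/R^2\le\kappa+C/n$. This proves the lower bound in \eqref{eq:main} and the probability statement for large $n$. Enlarging $C$ covers the remaining dimensions. The upper bound is Proposition~\ref{prop:upper}. Finally, $M_n$ and $N_n$ equal $\kappa+O(1/n)$, and Stirling's formula gives $\kappa=2\pi e(\pi n)^{-1/n}+O(1/n)$. This proves \eqref{eq:asymptotic}.
\end{proof}

\section{Strict improvement of the BCC cell}\label{sec:bcc}
The two types of edges of the BCC cell carry different singularities of its eigenfunctions. This forces a nonzero first variation among lattice tiles.

The Voronoi cell of $2^{2/3}\BCC=2\Z^3\cup(2\Z^3+(1,1,1))$ is
\[
 W=[-1,1]^3\cap\{|x_1|+|x_2|+|x_3|\le3/2\}.
\]
By \cite[Proposition~3.3]{DengLuo}, the eigenspace of $\lambda=\mu_1(W)$ has an orthonormal basis $u_1,u_2,u_3$. Each $u_i$ is odd in $x_i$, even in the other coordinates, and positive at interior points with $x_i>0$. The function
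\[
 h=\sum_{i=1}^3\bigl(|\nabla u_i|^2-\lambda u_i^2\bigr)
\]
is invariant under signed permutations of the coordinates. By reflection, it is smooth up to the interior of each face. Let $F$ be the hexagon $W\cap\{x_1+x_2+x_3=3/2\}$, and let $\iota x=(1,1,1)-x$ be the reflection in its center.

\begin{lemma}\label{lem:edges}
The function $h-h\circ\iota$ does not vanish identically in the interior of $F$.
\end{lemma}

\begin{proof}
Let $p$ be the midpoint of an edge of $F$ with dihedral angle $\pi/\beta$, where $1<\beta<2$. Use cylindrical coordinates $(r,\vartheta,z)$ about the edge, centered at $p$, with $\vartheta=0$ on $F$. Put $(r,z)=\varrho(\sin\varphi,\cos\varphi)$. A complete system of Neumann eigenfunctions of the spherical lune $0<\vartheta<\pi/\beta$ is
\[
 Y_{km}=(\sin\varphi)^{k\beta}C_m^{(k\beta+1/2)}(\cos\varphi)\cos k\beta\vartheta
 \qquad(k,m\ge0),
\]
where $C_m^{(\cdot)}$ are the Gegenbauer polynomials. The eigenvalue is $d(d+1)$ with $d=k\beta+m$. Since $u_i\in H^1$, separation of variables near $p$ gives
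\[
 u_i=\sum_{k,m}c^i_{km}\,j_d(\varrho)Y_{km}.
\]
Here $j_d$ is a multiple of $\varrho^{-1/2}J_{d+1/2}(\sqrt\lambda\varrho)$, normalized so that $j_d(\varrho)=\varrho^d(1+O(\varrho^2))$ uniformly in $d$.

The only degrees below $\beta+1$ are $0,1,\beta,2$. The sum of the other terms has angular $L^2$ norm $O(\varrho^{\beta+1})$ and solves the same Neumann equation. Reflection across $F$ and interior estimates show that, on the ray $\vartheta=z=0$, this sum is $O(r^{\beta+1})$ and its gradient is $O(r^\beta)$. Up to errors of these sizes,
\[
 u_i=a_0+a_1z+a_2z^2+a_3r^2+c^i_{10}r^\beta\cos\beta\vartheta,
\]
with constants $a_j$ depending on $i$. Along the ray we obtain, for a constant $h_p$,
\begin{equation}\label{eq:edge}
 h=h_p+b_pr^{2\beta-2}+O(r^\beta),\qquad b_p=\beta^2\sum_{i=1}^3(c^i_{10})^2.
\end{equation}

Take $p=(3/4,3/4,0)$, which lies between two hexagons. The opposite midpoint $p'=\iota p=(1/4,1/4,1)$ lies between $F$ and a square. Their exponents are
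\[
 \beta=\frac\pi{\arccos(-1/3)}\in(1.6,1.7),\qquad
 \beta'=\frac\pi{\arccos(-1/\sqrt3)}\in(1.4,1.5).
\]
The plane $x_3=0$ bisects the wedge at $p$, so $u_3$ has the same sign as $Y_{10}$ there. Integrating $u_3Y_{10}$ over a small lune gives $c^3_{10}>0$, and hence $b_p>0$.

The map $\iota$ carries the ray at $p$ to the ray at $p'$. If $h=h\circ\iota$, then \eqref{eq:edge} gives $h_p=h_{p'}$ and
\[
 b_pr^{2\beta-2}=b_{p'}r^{2\beta'-2}+O(r^{\beta'})\qquad(r\downarrow0).
\]
Since $2\beta'-2<2\beta-2<\beta'$, this forces first $b_{p'}=0$ and then $b_p=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $\mathcal G$ be the group generated by the lattice translations and the signed permutations. The stabilizer of $F$ in $\mathcal G$ is generated by $\iota$ and the coordinate permutations. By Lemma~\ref{lem:edges}, there is a smooth $\chi\ge0$, compactly supported in the interior of $F$ and invariant under the stabilizer, such that $\phi=\chi\,(h-h\circ\iota)$ satisfies
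\[
 \phi\circ\iota=-\phi,\qquad
 \int_Fh\phi=\frac12\int_F\chi\,(h-h\circ\iota)^2>0.
\]
Extend the field $\phi\nu$ to a thin neighborhood of its support, using an even cutoff in the normal variable. The extension is equivariant under the stabilizer of $F$. It therefore extends to a smooth $\mathcal G$-equivariant field $\zeta$ on $\R^3$ that vanishes near all edges and square faces of the tiling.

For small $s$, the map $\mathrm{id}+s\zeta$ is a diffeomorphism commuting with $\mathcal G$. Thus $W_s=(\mathrm{id}+s\zeta)(W)$ is a Lipschitz fundamental domain of the same lattice, with cubic symmetry and $|W_s|=|W|$.

By analytic perturbation theory and Hadamard's formula \cite{Kato,HenrotPierre}, the derivatives at $s=0$ of the three eigenvalue branches issuing from $\lambda$ are the eigenvalues of the matrix
\[
 \left(\int_{\partial W}(\nabla u_i\cdot\nabla u_j-\lambda u_iu_j)\,\zeta\cdot\nu\right)_{i,j=1}^3.
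\]
The formula applies because the $u_i$ are smooth on the part of $W$ that meets the support of $\zeta$. The matrix is diagonal by parity, and its diagonal entries agree by permutation symmetry. Each of the eight hexagons contributes $\int_Fh\phi$ to its trace. Hence, for small $s>0$,
\[
 \mu_1(W_s)=\lambda+\frac{8s}{3}\int_Fh\phi+o(s)>\lambda.
\]
Take $\Omega=2^{-2/3}W_s$. Its lattice translates form a tiling, so $N_3\ge\mu_1(\Omega)>\mu_1(V_\BCC)$. The last quantity equals $M_3$ by \cite[Theorem~1.1]{DengLuo}.
\end{proof}

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
Here we evaluate the second moments of \eqref{eq:flux} for the Poisson process and transfer them to the lattice by \eqref{eq:isotropy}.

\begin{proof}[Proof of Lemma~\ref{lem:flux}]
Write $x=Rt^{1/n}\xi$ with $\ell<t<L$. Then $|x-v|\ge|x|\ge R/2$ whenever $x$ lies in the cell. For $r=|x-v|$,
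\[
 \dv\bigl(f(r)w_vw_v^T\bigr)=\left(f'(r)+\frac{n-1}{r}f(r)\right)w_v.
\]
Therefore
\begin{equation}\label{eq:divQ}
 \begin{gathered}
 \dv Q=\sum_{v:\,t_v<L}\bigl(b(t_v)\,\xi\cdot w_v-a(t_v)\bigr)w_v,\\
 a(s)=\frac{t-\ell}{Rs^{1/n}}\left(\frac1s+\frac{n-1}L\right)\le\frac{Ct}{R}\left(1+\frac1s\right),
 \qquad b(s)=\frac{nt}{|x|}\psi(s).
 \end{gathered}
\end{equation}

\emph{The interior moments.}
Replace $\Lambda'$ by $\Pi$. The point $x$ lies in the cell with probability $e^{-t}$. Given this event, the pairs $(t_v,w_v)$ form a Poisson process on $(t,\infty)\times\Sph$ with intensity $\mathrm ds\dd\sigma(w)$. Write $\E_t$ for the conditional mean. For vector-valued $f$,
\[
 \E_t\Bigl|\sum_vf(t_v,w_v)\Bigr|^2=\iint|f|^2+\Bigl|\iint f\Bigr|^2.
\]
We also have
\[
 \int w\dd\sigma=0,\qquad\int ww^T\dd\sigma=\frac In,\qquad
 \int_t^L\psi\le3\log n,\qquad\int_t^L\psi^2\le\frac1t.
\]
Consequently, for every fixed unit vector $y$,
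\begin{equation}\label{eq:Qmoment}
 \E_t|Qy|^2\le t^2\left(\frac1{nt}+\frac{9\log^2n}{n^2}\right)\le\frac{C(t+t^2)}n.
\end{equation}
Summing over an orthonormal basis gives $\E_t\tr Q^2\le C(t+t^2)$. Similarly, \eqref{eq:divQ} gives
\begin{align*}
 \E_t|\dv Q|^2
 &=\int_t^L\left(a^2+\frac{b^2}n\right)+\left(\frac1n\int_t^Lb\right)^2\\
 &\le\frac{Ct^2}{R^2}\left(L+\frac nt+\log^2n\right)\le C(t+t^2).
\end{align*}
Consider the matrix
\[
 \Phi_1(\xi)=\int_\ell^L\1_{t<\rho(\xi)}\bigl(Q^2+(\dv Q)(\dv Q)^T\bigr)(Rt^{1/n}\xi)\dd t.
\]
Only points of $S_\xi$ contribute. Since $t_v\ge t$, each summand of $Q$ or $\dv Q$ has norm at most $Cn$. Thus $\Phi_1$ is local. It is also covariant under $O(n)$, and
\[
 \E\tr\Phi_1\le C\int_0^\infty(t+t^2)e^{-t}\dd t\le C.
\]
Now \eqref{eq:isotropy} proves the first assertion.

\emph{The boundary moment.}
Let $x$ be the boundary point in direction $\xi$, and suppose $t=\rho(\xi)\in(\ell,L)$. Outside a null set, exactly one point $v$ has $t_v=t$. Write $w=w_v$. Then $v=|x|(\xi-w)$ and $\nu=v/|v|$, so
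\[
 (\xi\xi^T+ww^T)\nu=(1-\xi\cdot w)\nu.
\]
This identity cancels the leading part of $A\nu$. If $Q'$ denotes $Q$ without the term of $v$, then
\begin{equation}\label{eq:boundary}
 A\nu=(\xi\cdot w)\nu+(1-t^{2/n})(\xi\cdot\nu)\xi
 +\bigl(1-(t-\ell)\psi(t)\bigr)(w\cdot\nu)w-Q'\nu.
\end{equation}
In this range of $t$,
\[
 |1-t^{2/n}|\le\frac{C|\log t|}n,\qquad
 0\le1-(t-\ell)\psi(t)\le\frac\ell t+\frac tL.
\]

The parametrization $v=Rt^{1/n}(\xi-w)$ has volume element $(1-\xi\cdot w)\dd t\dd\sigma(w)$. For the Poisson process, Mecke's formula shows that $(t,w)$ has density $e^{-t}(1-\xi\cdot w)\le2e^{-t}$. Given $(t,w)$, the other points form a Poisson process outside the ball of center $x$ and radius $|x|$. Hence \eqref{eq:Qmoment} applies to $Q'\nu$. Put
\[
 \Phi_2(\xi)=\rho\1_{\ell<\rho<L}\,(A\nu)(A\nu)^T,
\]
with $\Phi_2=0$ when $v$ is not unique. This matrix is local and covariant, and \eqref{eq:boundary} gives
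\[
 \E\tr\Phi_2\le C\int_\ell^Lte^{-t}
 \left(\frac1n+\frac{\log^2t}{n^2}+\frac{\ell^2}{t^2}+\frac{t^2}{L^2}+\frac{t+t^2}n\right)\dd t\le\frac Cn.
\]

Return to the lattice. By \eqref{eq:isotropy}, typically $\norm{\int\Phi_2\dd\sigma}_{\rm op}\le Cn^{-2}$. By \eqref{eq:radii}, the part of $\partial V$ where $\tau\notin(\ell,L)$ has cone measure at most $\ell+e^{-cn}$. On that part $Q=0$ and $|A\nu|\le10$. Finally, \eqref{eq:cone} and $x\cdot\nu\ge R/3$ give $\mathrm dS\le(3n/R)\rho\dd\sigma$. Thus
\[
 \int_{\partial V}(\theta\cdot A\nu)^2\le C\sqrt n\,(n^{-2}+\ell+e^{-cn})\le Cn^{-3/2}.\qedhere
\]
\end{proof}

\end{document}
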